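\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt,topsep=2pt}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Or}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
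\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{mainrem}[mainthm]{Remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\title{A shorter proof of the Ellis--Harper theorem on derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis and Harper proved that a finite permutation group with two nontrivial orbits has a derangement if the length of the first orbit divides the length of the second and the action on the second is primitive. Most of their proof concerns a statement about linear groups, which they reduce to quasisimple groups by a chain of minimal counterexamples and an extension of the Feit--Tits theorem. We obtain this reduction in half a page from a classical bound on Sylow subgroups of soluble linear groups, and we shorten the treatment of the quasisimple groups. The resulting proof needs neither the O'Nan--Scott theorem nor any new machine computation. It still depends on the classification of finite simple groups.
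\end{abstract}

\section{Introduction}

A permutation is a \emph{derangement} if it moves every point. Jordan \cite{Jordan} showed in 1872 that every finite transitive group of degree at least two contains one. With two orbits this can fail. For example, let $\AGL_1(q)$ act both on $\F_q$ and on the cosets of its translation subgroup. Ellis and Harper \cite[Theorem~2]{EH} found a condition that rules out such examples, and our aim is to give a shorter proof of their result.

\begin{mainthm}\label{thm:main}
Let $G$ be a finite permutation group whose orbits are $\Omega_1$ and $\Omega_2$. If $|\Omega_1|>1$ divides $|\Omega_2|$ and $G$ is primitive on $\Omega_2$, then $G$ has a derangement.
\end{mainthm}

In terms of subgroups: if $H_1<G$ is proper, $H_2<G$ is maximal and $|H_2|$ divides $|H_1|$, then some conjugacy class of $G$ misses both $H_1$ and $H_2$.

Ellis and Harper also conjectured that two nontrivial orbits of equal length always force a derangement. After progress by Lee, Popiel and Verret \cite{LPV}, this was proved by Anzanello and Eberhard \cite{AE}, who found a derangement whenever the orbit lengths $n_1,n_2>1$ satisfy $(n_1,n_2-1)=(n_1-1,n_2)=1$. Their result gives Theorem~\ref{thm:main} when $n_1-1$ is coprime to $n_2$. In the remaining cases primitivity matters, since there is a group with orbit lengths $4$ and $12$ and no derangement \cite[Example~2.2]{EH}. To our knowledge, the original proof is the only one of Theorem~\ref{thm:main} in full.

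The bulk of that proof deals with groups that are affine on $\Omega_1$, by way of a linear variant of Isbell's conjecture \cite[Theorem~12]{EH}. We prove this variant without assuming that the module is faithful or irreducible. The extra generality is formal, but it suits the induction.

\begin{mainthm}\label{thm:linear}
Let a finite group $G$ act primitively on $\Omega$, let $p$ be prime and let $V$ be a nonzero $\F_pG$-module such that $|V|$ divides $|\Omega|$. Then some element of $G$ is a derangement on $\Omega$ and fixes a nonzero vector of $V$.
\end{mainthm}

Here is the main idea. In a minimal counterexample to Theorem~\ref{thm:linear}, the group $G$ is faithful and irreducible on $V$, and its Sylow $p$-subgroup $P$ has order at least $|V|$. If $G$ had no components, then $P$ would act faithfully on the Fitting subgroup, and a bound of Wolf for soluble linear groups would give $|P|<|V|$. So $G$ has a component, and a dimension count shows that this component is normal and transitive. This argument (Section~\ref{ss:linear_proof}) replaces Sections~3.2 and~3.3 of \cite{EH}. It makes unnecessary the theorem of Harper and Liebeck \cite{HL} extending that of Feit and Tits \cite{FT}, together with two of the three bounds for simple groups proved in \cite[Section~2.4]{EH}.

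The quasisimple case (Section~\ref{ss:base}) is also shorter. For classical groups we use only unipotent elements and one element of a subgroup $\SL_2(q)$. This treats natural and spin modules together and avoids the exceptions to Zsigmondy's theorem. For $E_6(q)$ and $E_7(q)$, three primes replace the calculations with root systems. Theorem~\ref{thm:main} is deduced in Section~\ref{s:proof}.

\begin{mainrem}
We assume no result of \cite{EH}, but we owe it the overall plan and several arguments. These are Lemma~\ref{lem:coset}, the passage from affine groups to fixed vectors, the comparison of Sylow orders with representation degrees in Lemma~\ref{lem:modules}, the count for tensor products, the use of primitive prime divisors to find fixed vectors, and the comparison with $k!$ in Section~\ref{ss:final}. Like \cite{EH}, we rely on the classification through the theorem of Fein, Kantor and Schacher \cite{FKS}, the results of Burness and Giudici \cite{BG16,BG18}, the tables of Bubboloni, Spiga and Weigel \cite{BSW}, and standard facts about subgroups and representations of simple groups. Passing to a minimal supplement is a familiar device, used for instance in \cite{FT}. The argument with quadratic forms in Section~\ref{ss:as} is standard and also appears in \cite{AE}.
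\end{mainrem}

\begin{notation*}
All groups are finite, apart from algebraic groups. We write $n_p$ for the $p$-part of an integer $n$ and $J_b$ for a unipotent Jordan block of size $b$. Simple groups and Aschbacher's classes $\C_i$ are named as in \cite{KL}.
\end{notation*}

\section{Preliminaries}

\subsection{Minimal normal subgroups}

In a primitive action, a normal subgroup is either transitive or acts trivially. Also, the centraliser of a transitive permutation group is semiregular. Beyond these facts, we need only the following about primitive groups.

\begin{lemma}\label{lem:socle}
Let $G$ act primitively on $\Omega$. Let $L=T_1\times\dots\times T_k$ be a minimal normal subgroup that acts nontrivially, where each $T_i$ is nonabelian simple. Then one of the following holds:
\begin{enumerate}
\item for each $i$ there is $x_i\in T_i$ such that all elements of $L$ with $i$th coordinate $x_i$ are derangements;
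\item each $T_i$ is semiregular.
\end{enumerate}
In both cases, each $T_i$ contains a derangement and $|\Omega|$ is divisible by the $k$th power of a prime.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega$ and $A=L_\omega$. Since $G=LG_\omega$, the group $G_\omega$ permutes the $T_i$ transitively. Hence the projections $A_i\leq T_i$ of $A$ all have the same order. If they are proper, then Jordan's theorem gives $x_i\in T_i$ lying in no $T_i$-conjugate of $A_i$. So (i) holds, and $|T_1:A_1|^k$ divides $|\Omega|$.

Otherwise, $A\cap T_i$ is normal in $T_i$. It is trivial, or else $A$ would contain every factor. So (ii) holds. By Scott's lemma \cite[p.~328]{Scott}, $A$ is a direct product of full diagonal subgroups, each involving at least two factors. Thus $|\Omega|=|T_1|^j$ with $j\geq k/2$, and $2^k$ divides $|\Omega|$ because $4$ divides $|T_1|$.
\end{proof}

\subsection{Groups without derangements}

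We use the following theorem from \cite{FKS}.

\begin{theorem*}[Fein, Kantor \& Schacher]
In a finite transitive group of degree at least two, some derangement has prime-power order.
\end{theorem*}

\begin{lemma}\label{lem:coset}
Let $G$ have orbits $\Gamma$ and $\Delta$, where $|\Delta|>1$, and no derangement on $\Gamma\cup\Delta$. Suppose that a normal subgroup $N$ is transitive on $\Gamma$ and trivial on $\Delta$. Then
\begin{enumerate}
\item every derangement on $\Delta$ has exactly one fixed point in $\Gamma$;
\item some prime divides $|\Delta|$ but not $|\Gamma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a derangement on $\Delta$. Each point of $\Gamma$ is fixed by $|N|/|\Gamma|$ elements of $Ng$, so these elements fix one point of $\Gamma$ on average. They are all derangements on $\Delta$, so each fixes at least one point of $\Gamma$. This proves (i). We may choose $g$ to be an $r$-element for some prime $r$. Then $|\Delta|\equiv0$ and $|\Gamma|\equiv1\pmod r$.
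\end{proof}

\subsection{Linear groups with a large Sylow subgroup}

The next bound does not depend on the classification.

\begin{theorem*}[Wolf]
If $X\leq\GL_d(p)$ is soluble and $O_p(X)=1$, then $|X|_p<p^d$.
\end{theorem*}

For completely reducible $X$, see \cite{Wolf} or the more general \cite[Theorem~1]{GGLV}. The form above follows because $X$ acts faithfully on the direct sum of the composition factors of $\F_p^d$.

We shall twice use the facts that $|\GL_t(F)|_p=|F|^{t(t-1)/2}$ for a finite field $F$ of characteristic $p$, and that
\begin{equation}\label{eq:tensor}
t^k\geq kt^2/2>kt(t-1)/2\qquad\text{for all integers }t,k\geq2.
\end{equation}

\begin{lemma}\label{lem:modules}
Let $S$ be quasisimple with centre of order prime to $p$, and let $T=S/Z(S)$. Let $V$ be a nontrivial irreducible $\F_pS$-module such that $|x|\,|V|\leq|T|_p$ for all $p$-elements $x\in T$. Then, for some power $q$ of $p$ and up to twisting $V$ by an automorphism, one of the following holds:
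\begin{enumerate}
\item $T$ is $\PSL_n(q)$ $(n\geq4)$, $\PSU_n(q)$ $(n\geq6)$, $\PSp_n(q)$ $(n\geq6)$ or $\POm^\e_n(q)$ $(n\geq7)$, and $V$ is the natural module;
\item $T$ is $\Omega_7(q)$, $\Sp_6(q)$ $(q$ even$)$, $\POm_8^+(q)$ or $\POm_{10}^+(q)$, and $V$ is a spin module, of order $q^8$, $q^8$, $q^8$ or $q^{16}$ respectively;
\item $T=E_6(q)$ and $V=\F_q^{27}$, or $T=E_7(q)$ and $V=\F_q^{56}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|V|=p^d$ and $|T|_p=p^v$. Then $d<v\leq d(d-1)/2$, so $d\geq4$ and $v\geq5$. Let $R$ be the least degree of a nontrivial projective representation of $T$ in characteristic $p$, so $R\leq d<v$. The Tits group has $v\geq5$ only for $p=2$, when $v=11$ and $R=26$, so it does not occur.

\medskip\noindent\emph{\textbf{Case 1.} $T$ is not of Lie type in characteristic $p$.}

If $T=A_m$, then $m\geq9$, because $v\geq5$ and $A_8\cong\PSL_4(2)$. But then $v\leq m-2\leq R$ by \cite[Proposition~5.3.7]{KL}. If $T$ is sporadic, then the group orders and the degrees in \cite[Proposition~5.3.8]{KL} show that $p=2$, that $T$ is $\mathrm{M}_{22}$, $\mathrm{J}_2$ or $\mathrm{Suz}$, and that $v=R+1$.

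Let $T$ be of Lie type over $\F_s$ in another characteristic, with untwisted rank $\ell$. (For Suzuki and Ree groups, let $s^2$ be the field size.) A Sylow $p$-subgroup normalises a maximal torus \cite[II.5.19]{SS}, and this torus has order at most $(s+1)^\ell$. By Minkowski's bound, the exponent of $p$ in the order of the Weyl group is less than $\ell p/(p-1)^2$. The Landazuri--Seitz bounds \cite[Table~5.3.A]{KL} give $R\geq(s^\ell-1)/2$, unless $T$ is $\PSL_2(9)$, $\PSL_3(4)$ or $\PSU_4(3)$. Apart from these three groups, therefore,
\[
\max\{5,\ (s^\ell+1)/2\}\leq v<\ell\left(\log_p(s+1)+p/(p-1)^2\right),
\]
which forces $(s,\ell)=(2,3)$ or $(3,2)$. Among the groups that remain, $v\geq5$ holds only when $p=2$ and $T$ is $\PSp_4(3)$, $\PSU_3(3)$, $G_2(3)$ or $\PSU_4(3)$. The first is $\PSU_4(2)$, which belongs to Case~2. The others have $(v,R)=(5,6)$, $(6,14)$ and $(7,6)$.

So in all cases $p=2$, $v=R+1$ and $T\in\{\mathrm{M}_{22},\mathrm{J}_2,\mathrm{Suz},\PSU_4(3)\}$. These groups have elements of order $4$, so $d\leq v-2<R$, a contradiction.

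\medskip\noindent\emph{\textbf{Case 2.} $T$ is of Lie type over $\F_q$ in characteristic $p$.}

We may take $S$ to be simply connected. Let $K=\End_S(V)$. By Steinberg's theorem \cite[Proposition~5.4.6 \& Remark~5.4.7]{KL}, there are a field $F\in\{\F_q,\F_{q^2},\F_{q^3}\}$ containing $K$ and an absolutely irreducible $FS$-module $W$ such that $V\otimes_KF$ is a tensor product of $k=|F:K|$ twists of $W$. With $t=\dim W$, we have
\[
|F|^{t^k/k}=|V|<|T|_p\leq|F|^{t(t-1)/2}.
\]
By \eqref{eq:tensor}, $k=1$. So $V=W$ and $|F|^t<|T|_p$.

The modules with $q^t<|T|_p$ are known (see \cite[Section~5.4]{KL} or \cite{Lubeck}). They are natural modules of classical groups, spin modules in types $B_3$, $C_3$ (for $p=2$), $D_4$ and $D_5$, and minimal modules in types $E_6$ and $E_7$. For a twisted group, $F$ is $\F_{q^2}$ or $\F_{q^3}$ unless the module is stable under the graph automorphism. Imposing $|F|^t<|T|_p$ now leaves (i)--(iii).
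\end{proof}

\section{The linear theorem}

\subsection{Base case for Theorem~\ref{thm:linear}}\label{ss:base}

We need the following part of the work of Burness and Giudici, contained in \cite[Theorems~5.3.1, 5.4.1, 5.6.1, 5.7.1 \& 5.9.1]{BG16} and \cite[Theorem~1]{BG18}.

\begin{theorem*}[Burness \& Giudici]
Let $T$ be a classical group listed in Lemma~\ref{lem:modules}(i), and suppose that $T$ is the socle of an almost simple primitive group of degree divisible by $p$. If $T$ has no derangement of order $p$, then either the point stabiliser lies in $\C_1\cup\C_2\cup\C_5\cup\C_8$, or $T=\PSU_6(2)$ and the degree is $1408$.
\end{theorem*}

\begin{proposition}\label{prop:base}
Let $T$ be the socle of an almost simple primitive group on $\Omega$. Let $S$ be quasisimple with $S/Z(S)=T$ and $|Z(S)|$ prime to $p$. Let $V$ be a nontrivial irreducible $\F_pS$-module such that $|V|$ divides $|\Omega|$. Then some derangement in $S$ fixes a nonzero vector of $V$.
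\end{proposition}

\begin{proof}
Suppose not, and let $M$ be a point stabiliser in $T$. Every $p$-element of $S$ fixes a nonzero vector, so $M$ meets every class of $p$-elements of $T$. Since $|M|_p|V|\leq|T|_p$, Lemma~\ref{lem:modules} applies. We take $S$ to be simply connected. As $p$ divides $|\Omega|$, the subgroup $M$ is not parabolic.

\medskip\noindent\emph{\textbf{Case 1.} $T$ is classical.}

Let $U$ be the natural module and let $n=\dim U$. Then $|\Omega|_p\geq|V|\geq|U|\geq q^n$. This excludes $\PSU_6(2)$ in degree $1408=2^7\cdot11$, so only four Aschbacher classes remain.

\smallskip\emph{Class $\C_1$.} Here $M$ fixes both summands of a proper decomposition $U=U_1\oplus U_2$, or fixes a nonsingular $1$-space of an even-dimensional orthogonal space. A regular unipotent element is a single Jordan block, except in even-dimensional orthogonal groups, where it has a block of size at least $n-2$. Hence $T=\POm_n^\pm(q)$ with $n$ even, and $M$ is the stabiliser of a nonsingular $1$-space or a nondegenerate $2$-space. Then $|\Omega|_p\leq q^{n-2}$, a contradiction.

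\smallskip\emph{Class $\C_2$.} Here $M$ permutes the summands of $U=U_1\oplus\dots\oplus U_k$, where $k\geq2$ and the $U_i$ have equal dimension. Let $g\in M$ be unipotent. A cycle of $g$ of length $l$ on the summands, say through $U_i$, contributes a block $J_{la}$ to $g$ for each block $J_a$ of $g^l$ on $U_i$. So a block of size $b>n/2$ comes from a cycle of length $l>1$, and then $p$ divides $b$.

There are unipotent elements of $T$ with a block of size $b>n/2$ for each $b$ in the following sets:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $\{n,n-1\}$ if $T$ is linear or unitary;
\item $\{n,n-2\}$ if $T$ is symplectic, or orthogonal with $n$ odd;
\item $\{n-1,n-3\}$ if $T$ is orthogonal with $n$ even and $p$ odd.
\end{itemize}
It follows that $p=2$ and $T$ is symplectic or orthogonal.

Now choose $g$ with a block of size $b>n/2$, where $b\equiv2\pmod4$. We can take $b\in\{n,n-2\}$ in the symplectic case and $b\in\{n-2,n-4\}$ in the orthogonal case. Then $l=2$, and $g^2$ has exactly one block of the odd size $b/2$ on some $U_i$. Odd blocks have even multiplicity in a symplectic group, so the $U_i$ cannot be nondegenerate. Thus $k=2$ and $U_1$, $U_2$ are totally singular, hence dual to each other. An element of $T$ with a block $J_1$ and exactly one block $J_4$ can neither swap them nor fix both, a contradiction.

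\smallskip\emph{Classes $\C_5$ and $\C_8$.} If $M=\Or_n^\pm(q)<\Sp_n(q)$, then $|\Omega|_p<q^n$. If $T$ is linear or unitary and $M$ has type $\Sp_n(q)$, then $M$ misses $J_3\oplus J_1^{n-3}$. If instead $M$ has type $\Or^\e_n(q)$ with $q$ odd, then it misses the transvections. So $M$ is a classical group defined over $\F_{q_0}$ for some proper subfield $\F_{q_0}\subset\F_q$; this includes the unitary subgroups of $\PSL_n(q_0^2)$. Consequently, if $x\in S$ fixes a point of $\Omega$, then its set of eigenvalues on $U$ is invariant under $\mu\mapsto c\mu^{q_0}$ or $\mu\mapsto c\mu^{-q_0}$, for some scalar $c$.

Let $X\cong\SL_2(q)$ be generated by two opposite root subgroups of $S$. We use long roots if $V$ is the natural module, and the first simple root and its negative if $V$ is a spin module. Then $X$ acts on $U$ as a sum of one or two natural modules and a nonzero trivial module. It also fixes a nonzero vector of $V$; in the spin case, a highest weight vector.

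Choose $x\in X$ with trace $\zeta+\zeta^{-1}\in\F_q\setminus\F_{q_0}$. Since $x$ fixes a point of $\Omega$,
\[
\{1,\zeta,\zeta^{-1}\}=\{c,\ c\zeta^{q_0},\ c\zeta^{-q_0}\}
\]
for some $c$. The three elements on the left are distinct, so taking products gives $c^3=1$. If $c=1$, then taking sums gives $\zeta+\zeta^{-1}\in\F_{q_0}$. Otherwise $c=\zeta^{\pm1}$ and $\zeta+\zeta^{-1}=-1$. Both contradict the choice of $x$.

\medskip\noindent\emph{\textbf{Case 2.} $T$ is $E_6(q)$ or $E_7(q)$, where $q=p^f$.}

Here $|T|_p$ is $q^{36}$ or $q^{63}$ respectively, so $|M|_p\leq q^9$. Let $e\in\{5,8,12\}$ for $E_6(q)$ and $e\in\{5,9,12\}$ for $E_7(q)$. Zsigmondy's theorem gives a prime $r_e$ modulo which $p$ has order $ef$. These three primes divide $|T|$, and they exceed $7$ because $r_e\equiv1\pmod{ef}$. Each nontrivial irreducible $\F_q$-module for a group of order $r_e$ has dimension $e$, which does not divide $\dim V$. So elements of order $r_e$ fix nonzero vectors, and all three primes divide $|M|$.

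By \cite[Theorem~2]{LS90} (see also \cite[Theorem~8]{LS03}), one of the following holds:
\begin{enumerate}[(a)]
\item $M$ arises from a reductive subgroup of positive dimension, and is listed in \cite[Tables~5.1 \& 5.2]{LSS} or \cite[Theorem~8(i)]{LS03};
\item $T=E_6(q)$ and $M$ has type $3^{3+3}{:}\SL_3(3)$;
\item $M$ is almost simple (this includes the subfield subgroups).
\end{enumerate}
The groups in (a) with order divisible by $r_{12}$ have a composition factor ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$ or ${}^2E_6(q)$, so $|M|_p\geq q^{12}$. The group in (b) has only one prime divisor above $7$.

In (c), let $M_0$ be the socle of $M$. The simple subgroups of $T$ that are not of Lie type in characteristic $p$ are among those listed for $E_6$ and $E_7$ in \cite[Theorem~0]{Litterick}, which summarises \cite{LS99}. For each of them, $|\!\Aut(M_0)|$ has at most two prime divisors above $7$. The same is true of $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. So $M_0$ is any other group of Lie type in characteristic $p$, say with $|M_0|_p=p^a$, where $a\leq9f$.

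Let $r\neq p$ be a prime divisor of $|\!\Aut(M_0)|$ that does not divide $6a$. By the order formulae, $r$ divides $p^{2a}-1$ if $M_0$ has twisted rank one, and otherwise $r$ divides $p^i-1$ for some $i\leq a$. Taking $r=r_{12}>12f$ shows that $M_0$ has twisted rank one and that $12f$ divides $2a$. Hence $a=6f$. But $r_5$ divides neither $36f$ nor $q^{12}-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{ss:linear_proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take a counterexample with $|G|+|V|$ minimal, and let $N$ be the kernel of the action on $\Omega$. By minimality, $V$ is irreducible. The normal subgroup $C_G(V)$ contains no derangement, so it lies in $N$ by Jordan's theorem, and then it is trivial by minimality. Hence $O_p(G)=1$ and the Fitting subgroup $F(G)$ is a $p'$-group. As $p$ divides $|\Omega|$, the group $F(G)$ is intransitive, so $F(G)\leq N$. By minimality again, no proper subgroup of $G$ supplements $N$. So $N$ lies in the Frattini subgroup, and $N=F(G)$.

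Suppose that $G$ has no components. Then $N$ is the generalised Fitting subgroup, so $C_G(N)\leq N$. Let $P$ be a Sylow $p$-subgroup of $G$. The group $NP$ is soluble, and $O_p(NP)=1$ because this subgroup centralises $N$. Wolf's theorem gives $|P|<|V|$. This is impossible, since $|V|$ divides $|\Omega|$, which divides $|G|$.

So $G$ has a component. Let $S_1,\dots,S_k$ be its conjugates, let $E=S_1\cdots S_k$ and let $T=S_1/Z(S_1)$. Then $Z(E)=E\cap N$ is a $p'$-group, and $EN/N\cong T^k$ is a minimal normal subgroup of $G/N$. In particular $E$ is transitive, so $|V|\leq|T|_p^k$.

Let $W$ be an irreducible $\F_pE$-submodule of $V$ and let $K=\End_E(W)$. As $E$ is a central product, $W\cong W_1\otimes_K\dots\otimes_KW_k$ for absolutely irreducible $KS_i$-modules $W_i$. Each $S_i$ contains a derangement by Lemma~\ref{lem:socle}, so no $W_i$ is trivial. If $t\geq2$ is the least of their dimensions, then
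\[
|K|^{t^k}\leq|V|\leq|T|_p^k\leq|K|^{kt(t-1)/2}.
\]
By \eqref{eq:tensor}, $k=1$.

The $p$-elements of $E$ fix nonzero vectors, so they fix points, and therefore $T$ is not regular. Its centraliser in $G/N$ is thus trivial, and $G/N$ is almost simple with socle $T$. Proposition~\ref{prop:base}, applied to $E$ and $W$, gives a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Theorem~\ref{thm:main} for almost simple groups}\label{ss:as}

The simple groups covered by the conjugates of two maximal subgroups are classified in \cite[Theorem~1.5 \& Tables~3--7]{BSW}. We need only the rows in which one of the subgroups has order divisible by every prime dividing the order of the group. These are as follows.

\begin{theorem*}[Bubboloni, Spiga \& Weigel]
Let a nonabelian simple group $T$ be the union of the $T$-conjugates of maximal subgroups $A^*$ and $B^*$, and suppose that every prime divisor of $|T|$ divides $|A^*|$. Then either $(T,A^*,|T:B^*|)$ appears in Table~\ref{tab:small}, or $T=\Sp_{2m}(q)$ with $q$ even, $m\geq2$ and $q^m\geq8$, and $\{A^*,B^*\}=\{\Or^+_{2m}(q),\Or^-_{2m}(q)\}$ after applying an automorphism of $T$.
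\end{theorem*}

\begin{table}[ht]
\[
\begin{array}{lllll}
\hline
T & A^* & |T:A^*| & |T:B^*| & o\\
\hline
A_6 & A_5 & 6 & 10,\ 15 & 3\\
\mathrm{M}_{11} & \PSL_2(11) & 12 & 11,\ 55,\ 165 & 8\\
\PSU_3(3) & \PSL_2(7) & 36 & 28,\ 63 & 8\\
\PSU_3(5) & A_7 & 50 & 126 & 10\\
\PSU_4(2) & 2^4{:}A_5,\ S_6 & 27,\ 36 & 40 & 9\\
\PSU_4(3) & \PSL_3(4),\ A_7 & 162,\ 1296 & 280 & 9\\
{}^2F_4(2)' & \PSL_2(25) & 2304 & 1755 & 16\\
\hline
\end{array}
\]
\caption{The small coverings. Some class of elements of order $o$ misses $A^*$.}\label{tab:small}
\end{table}

\begin{proposition}\label{prop:as}
Theorem~\ref{thm:main} holds if $G$ is almost simple and its socle $T$ is transitive on both orbits.
\end{proposition}

\begin{proof}
Suppose that $T$ has no derangement. Let $H_1$ and $H_2$ be point stabilisers for $\Omega_1$ and $\Omega_2$. Put $A=T\cap H_1$ and $B=T\cap H_2$, and choose maximal subgroups $A^*\geq A$ and $B^*\geq B$ of $T$. The conjugates of $A$ and $B$ cover $T$, and $|B|$ divides $|A^*|$. So every prime divisor of $|T|$ divides $|A^*|$, and the theorem above applies. In none of its cases does $|B^*|$ divide $|A^*|$; for symplectic groups, the ratio of these orders is $\left((q^m+1)/(q^m-1)\right)^{\pm1}$. Hence $B<B^*$, although $H_2$ is maximal in $G$. In other words, $B$ is a \emph{novelty}.

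In the cases of Table~\ref{tab:small}, $B$ contains an element of order $o$. For $\mathrm{M}_{11}$ and ${}^2F_4(2)'$, this is impossible because $o$ does not divide $|A^*|$. For the other five groups, the Atlas \cite{Atlas} shows that no novelty has an element of order $o$.

So $T=\Sp_{2m}(q)$ and $B^*=\Or^\e_{2m}(q)$, where $\e=\pm1$. Let $x$ generate a cyclic maximal torus of $B^*$ of order $q^m-\e$, so $x$ has no eigenvalue $1$. Two quadratic forms that polarise to the symplectic form differ by the square of a linear form, so $x$ fixes exactly one such quadratic form. This form has type $\e$, so $x$ lies in no conjugate of $A^*$. Therefore $B$ contains a conjugate of $x$, and the form defining $B^*$ is the only one that $B$ fixes. If $G$ consists of semilinear maps, then $H_2$ fixes this form too, since it normalises $B$. Maximality of $H_2$ now gives $B=B^*$, a contradiction.

Otherwise $m=2$ and $G$ involves a graph automorphism. The prime divisors of $q^2+1$ divide $|A^*|$, so $\e=1$ and $B$ has an element of order $q^2-1$. By \cite[Table~8.14]{BHR}, $B$ is a Borel subgroup, $(q\pm1)^2{:}D_8$, $(q^2+1){:}4$, a subfield subgroup or ${}^2B_2(q)$. None of these has such an element.
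\end{proof}

\begin{remark}
The maximality of $H_2$ is needed here. The conjugates of $\PSL_2(7)$ and of a Borel subgroup $3^{1+2}{:}8$ cover $\PSU_3(3)$. Every element of this Borel subgroup is conjugate into its subgroup $3{:}8$, except for the regular unipotent elements, which are conjugate into $\PSL_2(7)$. This gives a covering by subgroups of orders $168$ and $24$. So \cite[Proposition~4.1]{EH} also requires $H_2$ to be maximal, as it is where that proposition is used to prove Theorem~\ref{thm:main}.
\end{remark}

\subsection{The general case}\label{ss:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $\Omega_1$ by a system of maximal blocks, and $G$ by the group it induces on the two orbits. We may thus assume that $G$ is primitive on both. Write $n_i=|\Omega_i|$, let $N_i$ be the kernel on $\Omega_i$, and suppose that $G$ has no derangement.

If $N_1\neq1$, then $N_1$ is transitive on $\Omega_2$, and Lemma~\ref{lem:coset}(ii) gives a prime dividing $n_1$ but not $n_2$. So $N_1=1$. Moreover, any normal subgroup that is regular on $\Omega_1$ lies in $N_2$. Otherwise it would contain a derangement on $\Omega_2$ by Jordan's theorem, and this element would also be a derangement on $\Omega_1$.

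Let $L$ be a minimal normal subgroup of $G$, so $L$ is transitive on $\Omega_1$. Let $C=C_G(L)$. If $C\neq1$, then both $C$ and $L$ are regular on $\Omega_1$, so $LC\leq N_2$.

\medskip\noindent\emph{\textbf{Case 1.} $L$ is abelian.}

Here $L\leq N_2$, and $L$ is an $\F_pG$-module of order $n_1$ for some prime $p$. By Theorem~\ref{thm:linear}, some derangement $g$ on $\Omega_2$ commutes with a nontrivial $v\in L$. Then $\langle v\rangle$ acts semiregularly on the fixed points of $g$ in $\Omega_1$, so their number is divisible by $p$. This contradicts Lemma~\ref{lem:coset}(i).

\medskip\noindent\emph{\textbf{Case 2.} $L\cong T^k$ is nonabelian and $L\leq N_2$.}

Here $G/N_2$ is a quotient of $G/LC\leq\Out(T)\wr S_k$. By Lemma~\ref{lem:coset}(ii), some prime divides $n_2$ but not $n_1$, so $n_2$ is not a prime power. Hence the primitive group $G/N_2$ has no nontrivial soluble normal subgroup. Since $\Out(T)$ is soluble by the Schreier conjecture, $G/N_2$ is a section of $S_k$. So $n_2$, and with it $n_1$, divides $k!$. But $n_1$ is divisible by the $k$th power of a prime by Lemma~\ref{lem:socle}, and $k!$ is not.

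\medskip\noindent\emph{\textbf{Case 3.} $L=T_1\times\dots\times T_k$ is nonabelian and transitive on $\Omega_2$.}

Here $C=1$. If $k=1$, then Proposition~\ref{prop:as} gives a contradiction. Let $k\geq2$ and apply Lemma~\ref{lem:socle} to both orbits. If $T_1$ is semiregular on one orbit, then any element of $T_1$ that is a derangement on the other is a derangement on both. Otherwise, Lemma~\ref{lem:socle}(i) gives $x_1\in T_1$ for $\Omega_1$ and $x_2\in T_2$ for $\Omega_2$, and $x_1x_2$ is a derangement. This final contradiction completes the proof.
\end{proof}

\end{document}
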